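\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Sm}{\mathcal{S}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\rad}{rad}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\baselineskip=17pt

\title{Extreme even order character sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every even $g$, we find characters of order $g$ and arbitrarily large conductor $q$ whose partial sums reach
$\frac{e^\gamma}{\pi}\sqrt q\,(\log\log q+\log\log\log q-2.2)$.
Apart from the last constant, this is expected to be best possible, and the order may grow like a power of the conductor. We also count the characters whose sums have this size, with a sharp exponent, and we treat prime conductors. The proofs use the recently established zero-free half-planes for Dirichlet and Hecke $L$-functions.
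\end{abstract}

\maketitle

\section{Introduction}

The partial sums of a primitive Dirichlet character $\chi$ of conductor $q>1$ are measured by
\[
M(\chi):=\max_{t\leq q}\Big|\sum_{n\leq t}\chi(n)\Big|,
\qquad
m(\chi):=\frac{\pi M(\chi)}{e^\gamma\sqrt q}.
\]
Write $\log_k$ for the $k$-fold iterated logarithm. The P\'olya--Vinogradov inequality states that $m(\chi)\ll\log q$, and Montgomery and Vaughan \cite{MV1} deduced $m(\chi)\ll\log_2q$ from the Generalized Riemann Hypothesis (GRH). In the other direction, Goldmakher and Lamzouri \cite{GL} showed that for each fixed even $g$, infinitely many characters of order $g$ satisfy $m(\chi)\gg_g\log_2q$. Our aim is a lower bound which is uniform in $g$ and which should differ from the truth by only a bounded amount. Put $\eta:=e^{-\gamma}\log2=0.389\ldots$

\begin{Thm}\label{T1}
\textup{(a)} Let $x$ be sufficiently large, and let $2\leq g\leq x^{1/100}$ be even. There are an odd primitive character $\chi^-$ and an even primitive character $\chi^+$, both of order $g$ and conductor at most $x$, such that
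\[
m(\chi^-)\geq\log_2x+\log_3x+\eta-\frac52,
\qquad
m(\chi^+)\geq\frac1{\sqrt3}\Big(\log_2x+\log_3x-\frac52\Big).
\]
\textup{(b)} Let $\epsilon>0$, and let $x$ be large in terms of $\epsilon$. If $5/2$ is replaced by a constant depending only on $\epsilon$, the same holds for every even $g$ for which there is a prime $q_0\equiv1\pmod g$ with $q_0\leq x^{1-\epsilon}$.
\end{Thm}

A character of order $g$ has conductor greater than $g$, and the least such $q_0$ is expected to be $g^{1+o(1)}$. Thus (b) should cover essentially all possible orders.

Our second theorem counts the characters with sums of this size. Let $\F_g(x)$ be the set of primitive characters of order $g$ and conductor at most $x$. Let $\F^*_g(x)$ be the subset on which $\chi,\chi^2,\dots,\chi^{g-1}$ all have conductor at least $\sqrt x$. Both sets have $x(\log x)^{O_g(1)}$ elements. Define
\[
h_g(t):=\log\Big(\frac1g\sum_{\zeta^g=1}e^{t\re\zeta}\Big),
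\qquad
B_g:=\int_0^1\frac{h_g'(t)}t\,dt+\int_1^\infty\frac{h_g'(t)-1}t\,dt,
\]
so that $B_2=0.8187\ldots$

\begin{Thm}\label{T2}
Fix an even $g\geq2$. There is a constant $C=C(g)$ such that, as $x\to\infty$ and uniformly for
$\frac12\log_2x\leq V\leq\log_2x+\log_3x-C$,
\begin{align}
\#\{\chi\in\F^*_g(x):m(\chi)>V\}&=x\exp\Big(-(1+o(1))\frac{e^{V-\eta-B_g}}V\Big),\label{count}\\
\#\{\chi\in\F_g(x):m(\chi)>V\}&\leq x\exp\Big(-(1+o(1))\frac{e^{V-\eta-B_2}}V\Big).\label{countall}
\end{align}
\end{Thm}

In particular, for each small fixed $\alpha>0$, exactly $x^{1-\alpha+o(1)}$ characters in $\F_g^*(x)$ satisfy
\begin{equation}\label{alpha}
m(\chi)>\log_2x+\log_3x+\eta+B_g+\log\alpha .
\end{equation}
At this frequency, therefore, even the constant term is optimal. Extrapolating to $\alpha=1$ suggests that the maximum of $m(\chi)$ on $\F_g(x)$ is $\log_2x+\log_3x+\eta+B_g+o(1)$, in line with the conjectures on $L(1,\chi)$ in \cite{MV2,GS1}. We prove neither half of this. Theorem~\ref{T1} misses the predicted value by a bounded amount, and Theorem~\ref{T2} does not bound individual characters. The reason for introducing $\F_g^*(x)$ is that not even GRH is known to exclude a character of order $g$ and conductor $x^{o(1)}$ which equals $1$ at all primes up to $(\log x)^{3/2}$. The quadratic twists of such a character would behave like quadratic characters.

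For prime conductors there is an obstruction. If $\chi$ is odd, of order $g$ and of prime conductor, then quadratic reciprocity forbids $\chi(\ell)=1$ for the primes $\ell$ in
\[
\mathcal E_g:=
\begin{cases}
\{\ell\mid g:\ \ell\equiv3\ (\mathrm{mod}\ 4)\}&\text{if }g\equiv2\pmod4,\\
\{2\}&\text{if }g\equiv4\pmod8,\\
\varnothing&\text{if }g\equiv0\pmod8.
\end{cases}
\]
Let $\kappa_g$ be the product of $(\ell-1)/|\ell-e^{2\pi i/g}|$ over all $\ell\in\mathcal E_g$ except the smallest. Then $\kappa_g=1$ if $4\mid g$ or $g<42$, and $\kappa_g>0.99$ always.

\begin{Thm}\label{T3}
Fix an even $g\geq2$. For all large $x$ there is an odd character $\chi$ of order $g$ and prime conductor at most $x$ with
\[
m(\chi)\geq\kappa_g(\log_2x+\log_3x)-O_g(1).
\]
\end{Thm}

We now review the earlier work. Paley \cite{Pa} found quadratic characters with $m(\chi)\gg\log_2q$, and Bateman and Chowla \cite{BC} sharpened this to $(1+o(1))\log_2q$. Granville and Soundararajan \cite{GS2} extended Paley's theorem to each even order on GRH, and \cite{GL} removed the hypothesis. Lamzouri \cite{La1} then obtained $(1+o(1))\log_2q$ for each fixed even order. To our knowledge this has remained the record for $g\geq4$. For $g=2$, the results of \cite{GS1} give $\log_2q+\log_4q-O(1)$, and on GRH the method of that paper gives the term $\log_3q$. Recently Lamzouri \cite{La3} found characters of any fixed order $g$ with
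\[
|L(1,\chi)|\geq e^\gamma\big(\log_2q+\log_3q-\log(2\log g)+o(1)\big).
\]
However, this bounds $m(\chi)$ from below only when $\chi$ is odd, which his pigeonhole argument does not arrange. The distribution of $m(\chi)$ was studied in \cite{BGGK} for a prime modulus and in \cite{La2} for quadratic characters. Dong, Wang, Zhang and Zhao \cite{DWZZ} found the sharp tail in both families. Their result gives \eqref{count} for $g=2$ and $V\leq\log_2x+\log_5x-\log_4x-C$, a range in which the count is still $x^{1-o(1)}$.

Our deepest inputs are two zero-free half-planes from recent preprints of OpenAI \cite{O1,O2}, stated below as Theorem~\ref{ZF}. Theorem~\ref{T1}(a) needs only the one for Dirichlet $L$-functions. Its proof twists a character of order $g$ by a quadratic character, as in \cite{GL}. The first factor comes from the pigeonhole construction of \cite{La1,La3}, with boxes that depend on the prime rather than on $g$. The second is chosen by the method of Montgomery used in \cite{GS1}.

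For Theorem~\ref{T2}, we take from \cite{La2} the dyadic treatment of the tail of P\'olya's series. From \cite{DWZZ} we take the freezing of the small primes and the use of the Fej\'er kernel; the shift $\eta$ was discovered in \cite{BGGK}. To keep the sharp constant at probabilities as small as $x^{-\alpha}$, we use truncated exponentials on blocks of primes, in the manner of \cite{Ha,RS}. Section 2 contains the tools, and the remaining sections prove the three theorems in turn.

\section{Ingredients}

The letters $p,\ell,r$ denote primes, $e(\theta):=e^{2\pi i\theta}$, and $q_\chi$ is the conductor of $\chi$. We write $\rad n$ for the product of the primes dividing $n$, and $\Sm(y)$ for the set of positive integers with no prime factor above $y$. Let $\mu_d$ be the group of $d$-th roots of unity, $K_d:=\Q(\mu_d)$, and $\PP_d$ the set of characters of order $d$ and prime conductor. We use the prime number theorem freely, in particular in the form $\prod_{p\leq y}(1-1/p)^{-1}=e^\gamma\log y+o(1)$.

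Given a primitive $\chi\pmod q$, let $w(\theta)=1-\cos2\pi\theta$ if $\chi$ is odd, and $w(\theta)=\sin2\pi\theta$ if $\chi$ is even. P\'olya's expansion \cite[(9.19)]{MV3} gives
\begin{equation}\label{Polya}
e^\gamma m(\chi)=\max_\theta\Big|\sum_{n\leq Z}\frac{\chi(n)w(n\theta)}n\Big|+O\Big(\frac1{\sqrt q}+\frac{\sqrt q\log q}Z\Big).
\end{equation}
We begin with some known lower bounds; the first is from \cite[\S6.4]{DWZZ}.

\begin{lem}\label{lower}
Let $\chi$ be primitive and nonprincipal. If $\chi$ is odd, then for every integer $J\geq1$ and every prime $\ell$,
\begin{align}
e^\gamma m(\chi)&\geq\Big|L(1,\chi)+\sum_{n\leq J}(-1)^{n+1}\Big(1-\frac nJ\Big)\frac{\chi(n)}n\Big|,\label{Fejer}\\
e^\gamma m(\chi)&\geq\frac{|\ell-\chi(\ell)|}{\ell-1}\,|L(1,\chi)|.\label{ell}
\end{align}
If $\chi$ is even, then $e^\gamma m(\chi)\geq\frac{\sqrt3}2|L(1,\chi\chi_{-3})|$, where $\chi_{-3}=(\frac\cdot3)$.
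\end{lem}

\begin{proof}
Up to conjugation and a factor of modulus $\sqrt q/\pi$, the series $\sum_{n\geq1}\chi(n)w(n\theta)/n$ is the Fourier series of the step function $\sum_{n\leq q\theta}\chi(n)$. Its values and its Fej\'er means are therefore at most $e^\gamma m(\chi)$ in modulus. For \eqref{Fejer}, take the Fej\'er mean at $\theta=1/2$. For \eqref{ell}, average over $\theta=a/\ell$ with $1\leq a<\ell$. For even $\chi$, take $\theta=1/3$.
\end{proof}

Suppose that $\chi$ runs through odd characters with $\arg L(1,\chi)\to0$ and $\chi(n)\to1$ for each fixed $n$. Letting $J$ grow slowly in \eqref{Fejer}, we obtain
\begin{equation}\label{gain}
m(\chi)\geq e^{-\gamma}|L(1,\chi)|+\eta-o(1).
\end{equation}
The matching upper bound is that, uniformly in $\theta$ and for either kernel,
\begin{equation}\label{BGGK}
\sum_{n\in\Sm(v)}\frac{|w(n\theta)|}n\leq e^\gamma(\log v+\eta+o(1))\qquad(v\to\infty).
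\end{equation}
For $1-\cos2\pi\theta$ this is shown in the proof of \cite[Corollary 3.5]{BGGK}; see also \cite[(8)]{DWZZ}. The other case follows from $|\sin\phi|=\frac4\pi\sum_{k\geq1}(1-\cos2k\phi)/(4k^2-1)$, in which the weights sum to $2/\pi<1$.

Next come the zero-free regions.

\begin{thm}[\cite{O1} and {\cite[Theorem 1.2]{O2}}]\label{ZF}
No Dirichlet $L$-function vanishes in $\re s>7/8$. If $F$ is a cyclotomic field containing $\mu_{12}$, then no Hecke $L$-function of a finite order character of $F$ vanishes in $\re s>1-\delta$, where $\delta:=10^{-6}$.
\end{thm}

The second statement passes to every $K_d$, since a Hecke $L$-function of $K_d$ is one of the factors of its base change to the abelian extension $K_d(\mu_{12})$. Liu \cite{Liu} gives a wider half-plane over all number fields, which we do not need. By the explicit formula, the first statement gives
\begin{equation}\label{PNT}
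\sum_{p\leq t}\chi(p)\log p=\mathbf 1_{\chi\text{ principal}}\,t+O\big(t^{7/8}\log^2(kt)\big)
\end{equation}
for every $\chi\pmod k$ and $t\geq2$. The second gives the following.

\begin{lem}\label{Kummer}
Let $d\geq2$ and $n\neq0$ be integers, and let $t\geq2$. With an absolute implied constant,
\[
\sum_{\substack{\xi\in\PP_d\\ q_\xi\leq t}}\xi(n)\log q_\xi=\mathbf 1_{n\in K_d^{\times d}}\,t+O\big(d^2t^{1-\delta}\log^2(dt\rad n)\big).
\]
If $n\in K_d^{\times d}$, then $d\mid2v_p(n)$ for all $p$, and $d\mid v_p(n)$ for all $p\nmid d$.
\end{lem}

\begin{proof}
For a prime $q\equiv1\pmod d$, the characters of order $d$ modulo $q$ are exactly the power residue symbols $(\frac\cdot{\mathfrak q})_d$ at the $\phi(d)$ primes $\mathfrak q\mid q$ of $K_d$. The map $\omega(\mathfrak a)=(\frac n{\mathfrak a})_d$ is a Hecke character attached to the extension $E=K_d(n^{1/d})$, and it is trivial exactly when $n\in K_d^{\times d}$. If $\mathfrak f$ is its conductor, the conductor--discriminant formula and \cite[Proposition 6]{Se} give
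\[
\log(|D_{K_d}|N\mathfrak f)\leq\log|D_E|\ll d^2\log(d\rad n).
\]
The explicit formula \cite{LO} and Theorem~\ref{ZF} now give the stated estimate for $\sum_{N\mathfrak a\leq t}\Lambda(\mathfrak a)\omega(\mathfrak a)$. Prime powers, primes of degree above one and primes dividing $dn$ are absorbed by the error term.

Suppose that $n=b^d$ with $b\in K_d$. Every conjugate of $b\bar b$ equals $|n|^{2/d}$, so $b\bar b$ is rational and $n^2$ is a $d$-th power in $\Q$. The last claim holds because primes $p\nmid d$ are unramified in $K_d$.
\end{proof}

Fix an even $d$, and let $y\geq d$. Call a completely multiplicative function $f:\pm\Sm(y)\to\mu_d$ \emph{admissible} if $f(n)=1$ whenever $n\in K_d^{\times d}$. Conditions of this type are classical \cite{Mi}. For $d=2$, every choice of signs $f(-1)$ and $f(p)$ is admissible. Put $\vartheta=1/8$ if $d=2$, and $\vartheta=\delta$ otherwise. Let $\PP_d(R;f)$ be the set of $\xi\in\PP_d$ which agree with $f$ on $\pm\Sm(y)$ and satisfy $R/2<q_\xi\leq R$.

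\begin{lem}\label{prescribe}
Let $f$ be admissible, let $R>2y$, and let $n\geq1$ have no prime factor up to $y$. Put $\Delta=R^{1-\vartheta}(y+\log(R\rad n))^2$. Then
$\sum_{\xi\in\PP_d(R;f)}\xi(n)\log q_\xi$
is at least $R/(4d^{\pi(y)})-O_d(\Delta)$ if $n=1$, and is $O_d(\Delta)$ if $n$ is not a $d$-th power.
\end{lem}

\begin{proof}
Agreement with $f$ is detected by averaging $\overline{f(k)}\xi(k)$ over the $2d^{\pi(y)}$ integers $k=\pm\prod_{p\leq y}p^{a_p}$ with $0\leq a_p<d$. Apply Lemma~\ref{Kummer} to each $kn$; if $d=2$, use \eqref{PNT} and quadratic reciprocity instead. When $n=1$, all the main terms are nonnegative by admissibility, and we keep the one with $k=1$. When $n$ is not a $d$-th power, there are no main terms.
\end{proof}

\begin{pro}\label{twist}
Let $x$ be large, $y\geq\log x$, and suppose that $R:=(d^{\pi(y)}\log^5x)^{1/\vartheta}\leq x$. Let $f$ be admissible, and let $\psi$ be a character to a modulus $k\leq x$. Then some $\xi\in\PP_d(R;f)$ with $q_\xi\nmid k$ satisfies
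\[
L(1,\psi\xi)=\prod_{p\leq y}\Big(1-\frac{\psi(p)f(p)}p\Big)^{-1}+o(1).
\]
\end{pro}

\begin{proof}
Note that $y\leq\log x\log_2x$, and put $z=\log^{24}x$. Give weight $\log q_\xi$ to each $\xi\in\PP_d(R;f)$ with $q_\xi\nmid k$; the omitted characters have total weight $O_d(\log x)$. By Lemma~\ref{prescribe}, the mean of $\xi(p_1)\overline{\xi(p_2)}=\xi(p_1p_2^{d-1})$ is $O(\log^{-2}x)$ for distinct $p_1,p_2\in(y,z]$. Hence the mean square of $\sum_{y<p\leq z}\psi\xi(p)/p$ is $O(1/\log x)$, and we may choose $\xi$ for which this sum is $O(\log^{-1/2}x)$. By \eqref{PNT}, $\sum_{p>z}\psi\xi(p)/p\ll1/\log x$. So the Euler factors with $p>y$ multiply to $1+O(\log^{-1/2}x)$, while the product of the others is $O(\log y)$.
\end{proof}

The upper bounds in Theorem~\ref{T2} rest on a comparison with a random model. Let $F$ be a power series in variables $z_p,\bar z_p$ with $p\nmid g$. Write $F(\chi)$ for its value at $z_p=\chi(p)$. Let $F^\sharp$ be the series whose coefficients are the moduli of those of $F$, and let $\|F\|$ be the sum of these moduli. Let $\E_k$ denote expectation when the $z_p$ are independent and uniform on $\mu_k$. Every monomial has expectation $0$ or $1$, so $\E_k$ respects coefficientwise majorization.

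\begin{lem}\label{majorant}
Fix $g\geq2$, and put $\beta=\delta/(400g)$. Suppose that $\|F\|<\infty$, that $F\geq0$ whenever all $|z_p|\leq1$, and that the distinct primes in each monomial of $F$ have product at most $\exp(\log^2x)$. Then, for large $x$,
\[
\sum_{\chi\in\F_g^*(x)}F(\chi)\leq xe^{(\log x)^{1/4}}\big(\E_gF^\sharp+x^{-\beta}\|F\|\big).
\]
The same holds for $\F_g(x)$, with $\E_gF^\sharp$ replaced by $\max_{k\mid g,\,k>1}\E_kF^\sharp$.
\end{lem}

\begin{proof}
Using $\overline{\chi(p)}=\chi(p)^{g-1}$, write $F(\chi)=\sum_na_n\chi(n)$, where $(n,g)=1$ and $\log\rad n\leq\log^2x$. For $d\mid g$ with $d>1$, let $\mathcal K_d$ consist of all products (possibly empty) of characters in $\PP_d$ whose conductors are distinct and do not divide $g$. For $1\leq Q\leq x$ put
\[
T_d(n,Q)=\sum_{\psi\in\mathcal K_d}\psi(n)e^{-q_\psi/Q}.
\]
Trivially $T_d(n,Q)\ll Q\log^gx$. We claim that if $n$ is not a $d$-th power, then
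\begin{equation}\label{Td}
T_d(n,Q)\ll Q^{1-\delta/100}\exp\big((\log x)^{1/5}\big).
\end{equation}
The associated Dirichlet series is a product over primes, $D(s)=\prod_{q\nmid g}(1+b(q)q^{-s})$, where $b(q)$ is the sum of $\xi(n)$ over the $\xi\in\PP_d$ of conductor $q$. Here $|b(q)|\leq g$, and Lemma~\ref{Kummer} gives $\sum_{q\leq t}b(q)\log q\ll t^{1-\delta/2}\log^4x$. So the product converges for $\re s>1-\delta/2$. Let $\re s\geq1-\delta/100$. Estimate $\sum b(q)q^{-s}$ trivially up to $(|s|\log^4x)^{2/\delta}$, and by partial summation beyond. This gives
\[
\log|D(s)|\leq O\big((|s|\log^4x)^{1/50}\big)\leq O\big(|s|^{1/25}+(\log x)^{4/25}\big).
\]
Shifting the contour in $T_d(n,Q)=\frac1{2\pi i}\int\Gamma(s)D(s)Q^s\,ds$ to $\re s=1-\delta/100$ proves \eqref{Td}.

Now group the local components of $\chi\in\F_g(x)$ by their order. This gives $\chi=\chi'\prod_{d\mid g,\,d>1}\chi_d$, where $\chi_d\in\mathcal K_d$ and $\chi'$ is one of $O(1)$ characters ramified only at primes dividing $g$. Fix $\chi'$ and powers of two $Q_d$ with $Q_d\leq q_{\chi_d}<2Q_d$. There are $(\log x)^{O(1)}$ such classes, and $\prod Q_d\leq x$. By positivity we may let the $\chi_d$ vary independently, so a class contributes
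\[
\ll\sum_n|a_n|\prod_d|T_d(n,Q_d)|.
\]
Let $k$ be the least common multiple of those $d$ with $Q_d\geq x^{1/(4g)}$. If $n$ is not a $k$-th power, then \eqref{Td} applies to one of these $d$ and saves a factor $x^\beta$. The sum of $|a_n|$ over $k$-th powers is at most $\E_kF^\sharp$. Finally, $\chi^k$ has conductor $O(x^{1/4})$ throughout the class. So only classes with $k=g$ meet $\F_g^*(x)$, and the classes with $k=1$ contribute at most $x^{1/3}\|F\|$ to the sum over $\F_g(x)$.
\end{proof}

The last ingredient is a form of Bonami's inequality \cite{Bo}.

\begin{lem}\label{Bonami}
Let $k\geq2$ and $j\geq1$. For squarefree $b$ put $z_b=\prod_{p\mid b}z_p$, and let $\omega(b)$ be the number of prime factors of $b$. For any finite sum over squarefree $b$,
\[
\E_k\Big|\sum_bc_bz_b\Big|^{2j}\leq\Big(\sum_b|c_b|^2(8j)^{\omega(b)}\Big)^j.
\]
\end{lem}

\begin{proof}
Let $z'$ be an independent copy of $z=z_p$. Jensen's inequality, the symmetry of $z-z'$ and the bound $\binom{2j}{2i}\leq\binom ji(2j)^i$ give
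\begin{align*}
\E_k|a+bz|^{2j}&\leq\E_k|a+b(z-z')|^{2j}\\
&\leq\sum_i\binom{2j}{2i}|a|^{2j-2i}|2b|^{2i}\leq(|a|^2+8j|b|^2)^j.
\end{align*}
By Minkowski's inequality, $\|f_0+z_pf_1\|_{2j}^2\leq\|f_0\|_{2j}^2+8j\|f_1\|_{2j}^2$ whenever $f_0$ and $f_1$ do not involve $z_p$. Now induct on the number of variables.
\end{proof}

\section{Proof of Theorem \ref{T1}}

We first find a character of order $g$ which is close to $\pm1$ at all primes up to a large parameter $y$. A quadratic twist will then correct the signs and the parity.

For each $p\leq y$, cut the unit circle into $\lceil8\sqrt{y/p}\,\rceil$ equal arcs. To a character $\psi$ which vanishes at no $p\leq y$, attach the list of the arcs containing the numbers $\psi(p)^2$. Since $\sum_{p\leq y}\log(y/p)\sim\pi(y)$, the number $N$ of possible lists satisfies
\[
8^{\pi(y)}\leq N\leq\exp\big((\log9+\tfrac12+o(1))\pi(y)\big).
\]
If $\psi_1$ and $\psi_2$ have the same list, then $\psi=\psi_1\overline{\psi_2}$ satisfies
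\begin{equation}\label{arcs}
\psi(p)=\pm e^{i\phi_p},\qquad|\phi_p|\leq\frac\pi8\sqrt{\frac py}\qquad(p\leq y).
\end{equation}

\begin{lem}\label{pigeon}
If $y$ is large and $2\leq d\leq N^{1/10}$, then some primitive character of order $d$ and conductor at most $(dN\log^2N)^2$ satisfies \eqref{arcs}.
\end{lem}

\begin{proof}
Put $Q=dN\log^2N$. By \eqref{PNT}, more than $N$ primes in $(Q/2,Q]$ are congruent to $1$ modulo $d$. Choose a character of order $d$ modulo each of them. Two of these characters have the same list. Their conductors are distinct, so their quotient is primitive of order $d$.
\end{proof}

For $|z|=1$ we have $|1-z/p|^2=(1-1/p)^2+2(1-\re z)/p$. Hence, if all $|z_p|=1$,
\begin{equation}\label{Euler}
\prod_{p\leq y}\Big|1-\frac{z_p}p\Big|^{-1}\geq(e^\gamma\log y+o(1))\exp\Big(-\sum_{p\leq y}\frac{p(1-\re z_p)}{(p-1)^2}\Big).
\end{equation}

\begin{proof}[Proof of \textup{(a)}]
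Take $y=(\log x\log_2x)/11.2$, so that $\pi(y)\sim(\log x)/11.2$ and $N\geq x^{1/10}$. Let $\psi$ be the character of order $g$ given by Lemma~\ref{pigeon}. Choose signs with $f(-1)\psi(-1)=-1$ and $f(p)\psi(p)=e^{i\phi_p}$. Let $\xi$ be the quadratic character given by Proposition~\ref{twist}, where $R=2^{8\pi(y)}\log^{40}x$. Then $\chi^-=\psi\xi$ is odd and primitive, and it has order $g$ because $g$ is even. The logarithm of its conductor is at most
\[
2\log g+(2\log9+1+8\log2+o(1))\pi(y)\leq\Big(0.02+\frac{10.94}{11.2}+o(1)\Big)\log x,
\]
which is less than $\log x$.

Since $1-\cos\phi_p\leq\pi^2p/(128y)$, inequality \eqref{Euler} gives
\[
e^{-\gamma}|L(1,\chi^-)|\geq\log y-\frac{\pi^2}{128}-o(1).
\]
Moreover $\sum_{p\leq y}|\phi_p|/p\ll1/\log y$, so $\arg L(1,\chi^-)\to0$. Also $\chi^-(n)\to1$ for each fixed $n$. The bound for $m(\chi^-)$ now follows from \eqref{gain}, because $\log11.2+\pi^2/128<2.494$.

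For $\chi^+$, apply Proposition~\ref{twist} to $\psi\chi_{-3}$. Choose the signs so that $f(-1)\psi(-1)=1$, and $f(p)\psi\chi_{-3}(p)=e^{i\phi_p}$ for $p\neq3$. Then $\chi^+=\psi\xi$ is even, and the Euler product approximating $L(1,\chi^+\chi_{-3})$ lacks only the factor at $3$. Thus \eqref{Euler}, with $z_3=1$, gives
\[
e^{-\gamma}|L(1,\chi^+\chi_{-3})|\geq\frac23\Big(\log y-\frac{\pi^2}{128}\Big)-o(1),
\]
and Lemma~\ref{lower} completes the proof.
\end{proof}

\begin{proof}[Proof of \textup{(b)}]
We may assume that $g>x^{1/100}$. Put $P=x^{\epsilon/2}$ and $y=c\log x\log_2x$, where $c>0$ is small in terms of $\epsilon$. It suffices to find a primitive $\psi$ of order $g$ and conductor at most $q_0P$, vanishing at no $p\leq y$, with
\begin{equation}\label{goal}
\sum_{p\leq y}\frac{1-|\re\psi(p)|}p\ll\frac1{\log y}.
\end{equation}
Indeed, we can then twist as in (a), with $R\leq P$, and use \eqref{Euler} and Lemma~\ref{lower} (with $J=1$). Let $\psi_0$ be a character of order $g$ modulo $q_0$.

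Suppose first that $g$ has a divisor $d$ with $\log^2x\leq d\leq P^{\delta/10}$. Put $n_p=\lfloor y/p\rfloor$. Give each $\xi\in\PP_d$ with $P/2<q_\xi\leq P$ and $q_\xi\neq q_0$ the weight $W(\xi)\log q_\xi$, where
\[
W(\xi)=\prod_{p\leq y}\binom{2n_p}{n_p}^{-1}|1+\psi_0\xi(p)|^{2n_p}.
\]
Expand $W(\xi)$ and $W(\xi)(1-\re\psi_0\xi(p))$ into monomials $\prod_{\ell\leq y}\xi(\ell)^{a_\ell}$. The constant terms are $1$ and $1/(n_p+1)$ respectively. The moduli of the coefficients sum to at most $2\prod_{\ell\leq y}(2n_\ell+1)=e^{O(\pi(y))}$. Since all $|a_\ell|<d/2$, only the constant monomial has a main term in Lemma~\ref{Kummer}. Hence the weighted mean of $1-\re\psi_0\xi(p)$ is
\[
\frac1{n_p+1}+O(P^{-\delta/2})\leq\frac{2p}y.
\]
So some $\psi=\psi_0\xi$ satisfies \eqref{goal}, and this character has order $g$.

Now suppose that $g$ has no such divisor. Multiplying the prime factors of $g$ in increasing order, we find that $g=dg'$, where $2\leq d<\log^2x$ and every prime factor of $g'>1$ exceeds $P^{\delta/20}>N$. Two of the characters $\psi_0^{da}$ with $0\leq a\leq N$ have the same list. So $\psi_0^{da}$ satisfies \eqref{arcs} for some $1\leq a\leq N$, and it has order $g'$ because $(a,g')=1$. Multiply it by the character of order $d$ from Lemma~\ref{pigeon}, whose conductor is less than $\min(P,q_0)$. The product $\psi$ has order $g$ and satisfies $1-|\re\psi(p)|\ll p/y$, which gives \eqref{goal}.
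\end{proof}

\section{Proof of Theorem \ref{T2}}

Let $(\F,h,B)$ stand for $(\F_g^*(x),h_g,B_g)$ when proving \eqref{count}, and for $(\F_g(x),h_2,B_2)$ when proving \eqref{countall}. By convexity, $h_k(t)\leq\log\cosh t=h_2(t)\leq t^2/2$ for every $k\geq2$. Thus $h_k\leq h$ for each $k$ that occurs when Lemma~\ref{majorant} is applied to $\F$. Fix a large integer $A$, and put
\begin{gather*}
y=e^{V-\eta-B},\qquad\lambda=\frac y{\log y},\qquad H=\lfloor(\log y)^{1/3}\rfloor,\\
v=ye^{-A},\qquad z=ye^H.
\end{gather*}
The right sides of \eqref{count} and \eqref{countall} are then $xe^{-(1+o(1))\lambda}$. We have $(\log x)^{1/3}\leq\lambda\leq c\log x$, where $c$ can be made as small as we wish by increasing $C$. In particular, the factor $e^{(\log x)^{1/4}}$ in Lemma~\ref{majorant} is $e^{o(\lambda)}$.

The constant $c$ will depend only on $g$, and so will implied constants unless $A$ is indicated. We write $o^*(1)$ for a quantity which tends to $0$ when first $x\to\infty$ and then $A\to\infty$. For smooth $\Phi$, the prime number theorem gives
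\[
\sum_{v<p\leq ye^A}\Phi\Big(\frac yp\Big)=\lambda\int_{e^{-A}}^{e^A}\Phi(t)\,\frac{dt}{t^2}+o(\lambda).
\]
Since $h(t)=t+O(1)$, the definition of $B$ and an integration by parts yield
\begin{equation}\label{hsums}
\begin{split}
\sum_{v<p\leq ye^A}\frac yp\,h'\Big(\frac yp\Big)&=(A+B+o^*(1))\lambda,\\
\sum_{v<p\leq ye^A}h\Big(\frac yp\Big)&=(A+B-1+o^*(1))\lambda.
\end{split}
\end{equation}
The second formula remains true if the sum is extended to $p\leq z$.

We first remove the primes beyond $z$.

\begin{lem}\label{tail}
Let $Z=x^{2/3}$. For all but $xe^{-3\lambda}$ characters $\chi\in\F_g(x)$, we have, uniformly in $\theta$,
\[
\sum_{n\leq Z}\frac{\chi(n)e(n\theta)}n=\sum_{n\in\Sm(z)}\frac{\chi(n)e(n\theta)}n+o(1).
\]
\end{lem}

\begin{proof}
Let $b$ run over squarefree integers with no prime factor up to $z$. For $N=2^iz\leq Z$ with $i\geq0$, put $S_N(\theta)=\sum_{N<b\leq2N}\chi(b)e(b\theta)/b$. Call $\chi$ exceptional if, for some $N$, we have $|S_N(\theta)|>\log^{-5}N$ at one of $\lceil N\log^5N\rceil$ equally spaced points $\theta$ modulo $1$.

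Suppose that $\chi$ is not exceptional. Then $S_N(\theta)\ll\log^{-5}N$ everywhere, since $S_N'\ll N$. Convolving with the Dirichlet kernel shows that the partial sums of $S_N$ are $O(\log^{-4}N)$. Hence $\sum_{1<b\leq t}\chi(b)e(b\theta)/b\ll\log^{-3}z$ for all $t\leq Z$ and all $\theta$. Write each $n\leq Z$ uniquely as $ak^2b$, where $a\in\Sm(z)$ and $k$ has no prime factor up to $z$. The terms with $b>1$ contribute $O(\log^{-2}z)$, and those with $b=1<k$ contribute $O(z^{-1}\log z)$. By Rankin's trick, the $a\in\Sm(z)$ above $Z$ have reciprocal sum $o(1)$. This proves the formula.

It remains to count the exceptional characters. Suppose first that $N\leq x^{\beta/2}$. Take $j=\lceil\lambda/\log_2N\rceil$ and $u=\log(2N)/\log z$. Since $\omega(b)\leq u$ and $32j\leq y$, Lemma~\ref{Bonami} gives
\[
\E_k\Big|\sum_{N<b\leq2N}\frac{z_b}b\Big|^{2j}\leq\big(4(8j/z)^u\big)^j\leq e^{-Huj}\leq e^{-20\lambda}N^{-2}.
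\]
The last step holds because $Hu/\log_2N\geq H/(2\log_2z)\to\infty$ and $j/\log z\to\infty$. Also $\sum_{N<b\leq2N}1/b\leq1$ and $(\log N)^{10j}\leq e^{11\lambda}$. Apply Lemma~\ref{majorant} to $|S_N(\theta)|^{2j}$ at each of the points $\theta$. The number of exceptions for this $N$ is at most
\[
Nxe^{12\lambda}(e^{-20\lambda}N^{-2}+x^{-\beta})\leq xe^{-4\lambda}.
\]
If $N>x^{\beta/2}$, take $j=\lceil4/\beta\rceil$, so that $N^j\geq x^2$. By the large sieve, the sum of $|S_N(\theta)|^{2j}$ over all primitive characters of conductor at most $x$ is $(\log x)^{O(1)}$. There are then at most $Z(\log x)^{O(1)}$ exceptions. Summing over $N$ completes the proof.
\end{proof}

Next we treat the primes in $(v,z]$. Given complex numbers $c_p$ with $|c_p|\leq1$, put
\[
Y=y\re\sum_{v<p\leq z}\frac{c_pz_p}p=Y_0+\sum_{40\leq i<H}Y_i,
\]
where $Y_0$ comprises the primes up to $e^{40}y$, and $Y_i$ those in $(e^iy,e^{i+1}y]$. Then $\|Y_0\|\leq(A+41)\lambda$. On the $i$-th block we have $\sum y/p\leq2\lambda$ and $\sum(y/p)^2\leq2\lambda e^{-i}$.

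Let $J_i=2\lceil5\lambda/i^2\rceil$ and $E_i(t)=\sum_{0\leq j\leq J_i}t^j/j!$. As $J_i$ is even, $E_i$ is positive on the real line. Moreover
\begin{equation}\label{trunc}
|e^t-E_i(t)|\leq2^{-J_i}e^{2|t|},
\end{equation}
so $E_i(t)\geq e^t/2$ for $|t|\leq\lambda/i^2$. The purpose of the truncation is the bound $\|E_i(Y_i)\|\leq E_i(2\lambda)\leq i^{2J_i}e^{2\lambda/i^2}$, which implies that
\begin{equation}\label{norm}
\Big\|e^{Y_0}\prod_{40\leq i<I}E_i(Y_i)\Big\|\leq e^{A\lambda+O(\lambda)}
\end{equation}
uniformly for $I\leq H$.

\begin{lem}\label{deviation}
Uniformly in the $c_p$, the following hold.
\begin{enumerate}
\item[(i)] All but $xe^{-3\lambda}$ characters $\chi\in\F$ satisfy $|Y_i(\chi)|\leq\lambda/i^2$ for all $40\leq i<H$.
\item[(ii)] At most $xe^{-(1+o^*(1))\lambda}$ characters $\chi\in\F$ satisfy
\[
Y(\chi)\geq(A+B-1/A)\lambda.
\]
\end{enumerate}
\end{lem}

\begin{proof}
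For (i), apply Lemma~\ref{majorant} to $F=(i^2Y_i/\lambda)^{2j}$ with $j=\lceil10\lambda/i\rceil$. By Lemma~\ref{Bonami},
\[
\E_kF^\sharp\leq(176\,i^3e^{-i})^j\leq e^{-ij/2}\leq e^{-5\lambda},
\]
while $\|F\|\leq(2i^2)^{2j}=e^{O(\lambda)}$. Now sum over $i$.

For (ii), take $F=e^{Y_0}\prod_{40\leq i<H}E_i(Y_i)$. The series $F^\sharp$ is majorized by $\exp(y\re\sum_{v<p\leq z}z_p/p)$, so $\E_kF^\sharp\leq\exp\sum_{v<p\leq z}h(y/p)$. By Lemma~\ref{majorant}, \eqref{hsums} and \eqref{norm},
\[
\sum_{\chi\in\F}F(\chi)\leq xe^{(A+B-1+o^*(1))\lambda}+x^{1-\beta}e^{A\lambda+O(\lambda)}.
\]
The first term dominates if $c$ is small, independently of $A$. Outside the exceptional set of (i) we have $F(\chi)\geq2^{-H}e^{Y(\chi)}$, and (ii) follows.
\end{proof}

\begin{proof}[Proof of the upper bounds]
Discard the exceptions of Lemma~\ref{tail} and the $O(\sqrt x)$ characters of conductor below $x^{1/4}$. Let $\chi$ be a remaining character with $m(\chi)>V$. By \eqref{Polya}, there are $\theta\in[0,1]$ and $|\rho|=1$ such that
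\[
\re\rho\sum_{n\in\Sm(z)}\frac{\chi(n)w(n\theta)}n\geq e^\gamma V-o(1).
\]
By Rankin's trick, the terms with $n>\exp(\log^2y)$ contribute $o(1)$. So we may take $(\theta,\rho)$ from a fixed set of size $\exp(O(\log^2y))$.

Put $T(\theta)=\sum_{n\in\Sm(v)}\chi(n)w(n\theta)/n$. By \eqref{BGGK}, $|T|\leq U$ for some $U=e^\gamma(\log v+\eta+o(1))$ independent of $\chi$. The $n\in\Sm(z)$ with at least two prime factors above $v$, counted with multiplicity, have reciprocal sum $O(H^2/\log y)=o(1)$. Therefore
\[
\re\rho\Big(T(\theta)+\sum_{v<p\leq z}\frac{\chi(p)T(p\theta)}p\Big)\geq e^\gamma V-o(1).
\]
With $c_p=\rho T(p\theta)/U$, the left side is at most $U(1+Y(\chi)/y)$. Since $V=\log v+\eta+A+B$, it follows that $Y(\chi)\geq(A+B-o(1))\lambda$.

The vector $(c_p)$ is determined by $\theta$, $\rho$, the parity of $\chi$ and the values $\chi(p)$ for $p\leq v$. It thus has at most $e^{o(\lambda)}(g+1)^{\pi(v)}=e^{o^*(1)\lambda}$ possible values. Apply Lemma~\ref{deviation}(ii) to each of them, and let $A\to\infty$.
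\end{proof}

\begin{proof}[Proof of the lower bound]
Choose a prime $r\equiv-1\pmod{4g}$ with $\log^2x<r\leq2\log^2x$. The character $(\frac\cdot r)$ is odd and equals $1$ at the primes dividing $g$. Define $f(-1)=1$, and $f(p)=(\frac pr)$ for $p\leq v$. By Lemma~\ref{Kummer}, $f$ is admissible for $d=g$. Let $\mathcal G$ be the set of characters $\chi=(\frac\cdot r)\xi$ with $\xi\in\PP_g(x/r;f)$, weighted by $\log q_\xi$. These characters are odd, lie in $\F_g^*(x)$, and equal $1$ on $\Sm(v)$. By Lemma~\ref{prescribe}, their total weight is at least $xe^{-o^*(1)\lambda}$. By the same lemma, any series $F$ in the variables with $v<p\leq z$ satisfies
\begin{equation}\label{transfer}
\text{(weighted mean of $F$ over $\mathcal G$)}=\E_gF+O(x^{-\delta/2}\|F\|).
\end{equation}

Take all $c_p=1$, and let $\mathcal I=\{0\}\cup\{40,\dots,A-1\}$. Put
\[
G=\prod_{i\in\mathcal I}e^{Y_i},\qquad F=e^{Y_0}\prod_{40\leq i<A}E_i(Y_i),\qquad\Lambda=\E_gG.
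\]
By \eqref{hsums}, $\Lambda=e^{(A+B-1+o^*(1))\lambda}$. Under the probability measure with density $G/\Lambda$, the $z_p$ remain independent. The variable $Y_i$ then has mean $\nu_i=\sum(y/p)h'(y/p)\gg_A\lambda$ and variance $\sum(y/p)^2h''(y/p)\ll_A\lambda$, both sums being over its block. Hence the polynomial
\[
D=1-\lambda^{-3/2}\sum_{i\in\mathcal I}(Y_i-\nu_i)^2
\]
satisfies $\E_g(GD)\sim\Lambda$. Note also that $\|D\|\ll_A\lambda^{1/2}$.

By \eqref{trunc} and $h(t)\leq t^2/2$, for $40\leq i<A$ we have
\[
\E_g|e^{Y_i}-E_i(Y_i)|\leq2^{1-J_i}\exp(4\lambda e^{-i})\leq2e^{-\lambda/A^2}.
\]
The blocks are independent and $\E_ge^{Y_i}\geq1$, so $\E_g|F-G|\ll_Ae^{-\lambda/A^2}\Lambda$. Thus $\E_g(FD)\sim\Lambda$. By \eqref{norm} and \eqref{transfer}, the weighted mean of $FD$ over $\mathcal G$ is at least $\Lambda/2$.

If $D(\chi)\leq0$, then $FD\leq0$. If $D(\chi)>0$, then $|Y_i(\chi)-\nu_i|<\lambda^{3/4}$ for all $i\in\mathcal I$. In that case each of these $Y_i(\chi)$ is positive, so $FD\leq G=e^{(A+B+o^*(1))\lambda}$ by \eqref{hsums}. Consequently $D(\chi)>0$ for at least $xe^{-(1+o^*(1))\lambda}$ characters in $\mathcal G$.

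Remove from these the exceptions of Lemmas~\ref{tail} and \ref{deviation}(i), which are negligible in number. The remaining characters satisfy $Y(\chi)=(A+B+o^*(1))\lambda$. Lemma~\ref{tail} and the P\'olya--Vinogradov inequality show that
\[
L(1,\chi)=\prod_{p\leq v}\Big(1-\frac1p\Big)^{-1}\prod_{v<p\leq z}\Big(1-\frac{\chi(p)}p\Big)^{-1}+o(1).
\]
So $\arg L(1,\chi)=o(1)$ and
\[
e^{-\gamma}|L(1,\chi)|=e^{Y(\chi)/y}\log v+o(1)=\log y+B+o^*(1).
\]
By \eqref{gain}, $m(\chi)\geq V-o^*(1)$. Finally, run this argument with $V+\epsilon$ in place of $V$, let $A\to\infty$, and then let $\epsilon\to0$.
\end{proof}

\section{Proof of Theorem \ref{T3}}

Take $y=c\log x\log_2x$, with $c=c(g)$ small enough for Proposition~\ref{twist} to apply with $d=g$. Put $f(-1)=-1$, $f(\ell)=e(1/g)$ for $\ell\in\mathcal E_g$, and $f(p)=1$ for all other $p\leq y$. We check that $f$ is admissible.

As in \cite[Lemma 2.3]{GL}, choose a prime $q_0\equiv g+1\pmod{2g}$ and a character $\psi_0$ of order $g$ modulo $q_0$. This character is odd, because $(q_0-1)/g$ is odd. If $g\equiv2\pmod4$, we also require that $q_0\equiv7\pmod8$. By quadratic reciprocity, a prime $p\mid g$ satisfies $(\frac p{q_0})=-1$ exactly when $p\in\mathcal E_g$. Thus $f(p)^{g/2}=\psi_0(p)^{g/2}$ for all $p\mid g$.

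Let $n\in\pm\Sm(y)$ lie in $K_g^{\times g}$. By Lemma~\ref{Kummer}, $n=n_0b^g$, where $n_0=\pm a^{g/2}$ and all prime factors of $a$ divide $g$. Then $f(n)=f(n_0)=\psi_0(n_0)$. This equals $1$, because $n_0\in K_g^{\times g}$ and $\psi_0$ is a $g$-th power residue symbol.

Proposition~\ref{twist}, with $\psi$ trivial, now gives an odd $\chi\in\PP_g$ of conductor at most $x$ which agrees with $f$ and satisfies
\[
e^{-\gamma}|L(1,\chi)|=(\log y)\prod_{\ell\in\mathcal E_g}\frac{\ell-1}{|\ell-e(1/g)|}+o(1).
\]
Apply \eqref{ell} with the least $\ell\in\mathcal E_g$, or with $\ell=2$ if $\mathcal E_g$ is empty. We obtain $m(\chi)\geq\kappa_g\log y-o(1)$, as required. \qed

\end{document}
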